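# Tails of the Continued Fraction Statistics of Boundary Circles in the Hénon Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport near a regular island of an area-preserving map is organized by the continued fraction $[0;m_1,m_2,\dots]$ of the rotation number of its boundary. Computations for the Hénon family have suggested that large elements occur with a fixed fraction of the Gauss-Kuzmin probability, so that $P(m_i>M)$ is of order $M^{-1}$. We determine the tail at every depth $i$, over the whole elliptic parameter range. It is asymptotic to $\pi^4/4M^2$ for $i=1$, is of order $M^{-1/2}$ for $i=2,3$, and vanishes for large $M$ for each $i\ge4$. Unbounded elements arise only where the island collapses, at its birth and at tripling. The proof also shows that every island, of any class and at any parameter value, has an irrational boundary rotation number.

## I. INTRODUCTION

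A chaotic orbit of an area-preserving map can linger for a long time at the edge of a regular island. In the Markov tree model of Meiss and Ott [1] it passes through layers indexed by the convergents of the rotation number
$$\omega=[0;m_1,m_2,\dots]$$
of the boundary circle. Statistical versions of the model [2,3] therefore raise the question of how the $m_i$ are distributed.

Greene, MacKay and Stark [4] conjectured from numerical evidence that the inner (odd) elements are at most 5 and the outer (even) ones at most 2. Alus, Fishman and Meiss [5] computed up to 18 elements for each of about 2700 circles of the Hénon map
$$T(x,y)=(-y+2(K-x^2),\,x),\qquad -\tfrac14<K<\tfrac34 .\tag{1}$$
They found much larger elements. They proposed that, for large $m$, the frequency of $m$ is a fixed multiple of its Gauss-Kuzmin probability, whether or not the first four elements are discarded. This would give
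$$P(m_i>M)\asymp M^{-1},\tag{2}$$
where $\asymp$ means that the ratio lies between positive constants. As far as we know, no result on these tails has been proved. We obtain the following.

**Theorem 1.** *Let $K$ be uniformly distributed in $(-\frac14,\frac34)$, and let $m_i(K)$ be the elements of the boundary rotation number of the class-one island of (1).*

*(a) The island exists if and only if $K\ne\frac5{16}$, and its boundary rotation number is always irrational.*

*(b) As $M\to\infty$,*
$$P(m_1>M)\sim\frac{\pi^4}{4M^2},\qquad \frac{\pi-o(1)}{\sqrt{32M}}\le P(m_i>M)\le \frac{C}{\sqrt M}\quad(i=2,3).$$

*(c) For each $i\ge4$ there is a finite $M_i$ such that $m_i(K)\le M_i$ for all $K$.*

Thus (2) fails at every depth, and it also fails when finitely many depths are pooled.

The proof builds on two lines of work. The first is the prime end theory of Cartwright and Littlewood [6] and Mather [7], refined by Oliveira and Contreras [8]. Under hypotheses on the periodic points, it derives a saddle connection from a rational boundary rotation number. Ushiki [9] excluded connections between hyperbolic points of entire maps. To cover every $K$ we carry both arguments through for arbitrary degenerate points, whose real local structure was studied by Simó [10] and by Dumortier, Rodrigues and Roussarie [11].

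The second is Chirikov's reduction of a thin chaotic layer to the standard map [12], made rigorous by Treschev [13]. This requires control of an exponentially small splitting. At the birth of the island, its asymptotics are known from Lazutkin's method [15–17]. At tripling, the formula of Moutsinas [18] assumes that a Stokes constant is nonzero. We prove a lower bound that needs no such assumption. We also prove that the island collapses at tripling, as has been observed numerically [24].

We define the boundary rotation number in §II and develop the local tools in §III. Islands that do not collapse are treated in §IV, and those that do in §V. The distributions are obtained in §VI.

## II. PRELIMINARIES

The letters $c,C$ denote positive constants that may change from line to line.

### A. Hénon Map

Let $x^e$ be the coordinate of the elliptic fixed point and $\omega_0\in(0,\frac12)$ its rotation number. With $u=2(x-x^e)$, orbits obey
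$$u_{n+1}+u_{n-1}=\tau u_n-u_n^2,\qquad \tau=2\cos2\pi\omega_0=2-2\sqrt{1+4K}.\tag{3}$$
The infimum $a$ of a bounded solution satisfies $2a\le\tau a-a^2$, so $a\ge\tau-2$. Then (3) gives $u_n\le2$. The set $B$ of points with bounded orbits is therefore a compact subset of the square $[\tau-2,2]^2$. It is symmetric about the diagonal. The hyperbolic fixed point is a corner of the square and has positive multipliers.

The fixed points of $T^n$ in $\mathbb C^2$ solve $n$ equations with leading terms $u_j^2$, so there are at most $2^n$ of them. There are no real ones for $K<-\frac14$. By homotopy, the indices of the real fixed points of $T^n$ always sum to zero.

### B. Islands and Boundary Circles

An *island of period $n$* is a bounded, simply connected domain $U$ with $T^nU=U$, together with a fixed point $o\in U$ of $T^n$, its *center*. This covers every class of the island hierarchy.

If the origin is interior to $B$, the *class-one island* $U_K$ is the component of the interior of $B$ that contains it. It is simply connected, because a Jordan curve whose iterates stay in the square encloses only bounded orbits. It contains every bounded invariant domain around the origin.

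Let $\phi:\mathbb D\to U$ be a Riemann map with $\phi(0)=o$. Then $g=\phi^{-1}T^n\phi$ is quasiconformal, so it extends to a homeomorphism of the closed disc [20]. The *boundary rotation number* $\omega(U)$ is the rotation number of $g$ on the unit circle, whose points are the prime ends of $U$. If $\partial U$ is a Jordan curve, this is the usual rotation number on that curve. So $\omega(U_K)$, measured in the same sense as $\omega_0$, is the quantity studied in [4,5].

**Lemma 1.** *Fix $n$ and $r>0$. Let $U_j$ be islands of period $n$ for parameters $K_j\to K$, each containing the disc of radius $r$ about its center. Then a subsequence of $\omega(U_j)$ converges to the boundary rotation number of an island for the parameter $K$.*

*Proof.* The Riemann maps $\phi_j$ are uniformly bounded and $|\phi_j'(0)|\ge r$. A subsequence therefore converges to a bounded univalent map $\phi$. The $g_j$ fix $0$ and have uniformly bounded dilatation. By Mori's theorem [20], they and their inverses are equicontinuous on the closed disc. A further subsequence converges uniformly to a homeomorphism $g$ with $\phi g=T^n\phi$. Hence $\phi(\mathbb D)$ is an island, and the rotation numbers converge. ∎

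### C. Twist Maps

We use two classical results.

*Moser's theorem* [22]. Consider an analytic, exact area-preserving map
$$(\theta,y)\mapsto(\theta+a+\kappa y+\kappa f_1,\;y+\kappa f_2),\qquad 0\le y\le1 .$$
If $f_1,f_2$ are small enough on a fixed complex neighborhood, it has an invariant circle on which it is conjugate to an irrational rotation. The required smallness is independent of $a$ and of $\kappa\in(0,1]$.

*Birkhoff's theorem* [23]. Suppose an invariant open annulus of an area-preserving twist map of the cylinder contains one end and avoids a neighborhood of the other. Then its frontier is a Lipschitz graph. The Lipschitz constant is controlled by the derivative and twist of the map near the graph.

## III. ANALYTICAL METHODS

In this section $F$ is a holomorphic automorphism of $\mathbb C^2$ that has Jacobian one and preserves $\mathbb R^2$.

### A. Excluding Connections

An *unstable curve* is an injective holomorphic immersion $\psi:\mathbb C\to\mathbb C^2$ of one of two kinds:

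- $F\psi(t)=\psi(at)$ with $a>1$;
- $F\psi(t)=\psi(t+1)$, with $\psi$ bounded on one, hence every, left half-plane.

A *stable curve* is an unstable curve of $F^{-1}$. The next proof adapts Ushiki's argument.

**Lemma 2.** *A stable and an unstable curve have no germ in common.*

*Proof.* Germs of smooth complex curves in $\mathbb C^2$ form a Hausdorff space whose components are Riemann surfaces. If the two curves share a germ, both embed $\mathbb C$ in the same component $\Sigma$. This surface is noncompact, since it maps nonconstantly to $\mathbb C^2$. By uniformization $\Sigma\cong\mathbb C$, and both embeddings are onto. The two parametrizations therefore differ by an affine map.

An expansion, a contraction and a translation are pairwise nonconjugate, so both curves are of the second kind. Then $\psi$ is bounded on a left and a right half-plane that overlap. This contradicts Liouville's theorem. ∎

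### B. Degenerate Fixed Points

**Lemma 3.** *Let $0$ be a fixed point of $F$ that has positive multipliers and is isolated in $\mathbb C^2$. One of the following holds.*

*(i) Its index is $1$, and it is surrounded by arbitrarily small invariant circles on which all orbits are dense. Every sufficiently close analytic area-preserving map has an invariant circle near a given one of these.*

*(ii) Its index is at most $0$, and a finite, nonzero number of invariant arcs, the branches, issue from it. They lie alternately in unstable and stable curves. There is a closed disc $\Delta$ about $0$ such that any other point whose forward (backward) orbit stays in $\Delta$ lies on a stable (unstable) branch.*

*Proof.* For a saddle, (ii) is classical. Otherwise $DF(0)$ is unipotent, and $F$ is the time-one map of a formal Hamiltonian vector field with nilpotent linear part [25].

Since the fixed point is isolated, $|F(p)-p|\ge c|p|^\ell$ near $0\in\mathbb C^2$ for some $\ell$. Truncate the Hamiltonian to a polynomial $H$ whose time-one map is $F+O(|p|^N)$, with $N$ large in terms of $\ell$. The displacement of that map is an invertible matrix times the vector field. So $|\nabla H|\ge c|p|^\ell$, and $F$ has the same index as the vector field.

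*Suppose first that $0$ is an isolated real zero of $H$*, say with $H\ge0$. Then $c|p|^{\ell+1}\le H\le C|p|^2$. The level $H=h$ is a closed curve of bounded length. Its frequency satisfies $\Omega(h)\ge ch^{\ell/2}$, and $\Omega\to0$ by nilpotency. Hence $|\Omega'(h)|\ge h^\ell$ along a sequence $h\to0$.

Angle-energy coordinates are obtained by integrating $dx/H_y=-dy/H_x$ along levels. They and their inverse are therefore holomorphic, with bound $h^{-a}$, on complex neighborhoods of radius $h^a$, where $a$ depends only on $\ell$. Rescale an annulus whose width is a sufficiently high power of $h$, again depending only on $\ell$. The truncation error is $O(h^{N/(\ell+1)})$, so Moser's theorem applies for large $N$. Its hypothesis is an open condition, and (i) follows.

*Suppose instead that $H^{-1}(0)$ contains real arcs.* There are finitely many, and $H$ changes sign across each. They are thus alternately outgoing and incoming, and the index is at most $0$.

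By the Puiseux expansion, the motion $p_0(t)$ on an outgoing arc extends injectively to a left half-plane, with $|p_0|\asymp\rho:=|t|^{-b}$ for some $b>0$. The gradient bound gives $|t|\le C\rho^{-\ell}$. We may assume $|H_y|\ge c\rho^\ell$ along the arc. Use the time $t$ along the arc as a coordinate in place of $x$, and $h=H$ in place of $y$. For $|h|\le c\rho^{2\ell}$ the map becomes
$$(t,h)\mapsto(t+1+r_1,\;h+r_2),\qquad r_1=O(\rho^{-2\ell}|h|+\rho^{N-\ell}),\quad r_2=O(\rho^N).$$
The curve $\psi(t)=(t+\alpha(t),\beta(t))$ satisfies $F\psi(t)=\psi(t+1)$ if
$$(\alpha,\beta)(t)=\sum_{j\ge1}(r_1,r_2)\big(\psi(t-j)\big).$$
Summation costs a factor $O(|t|)=O(\rho^{-\ell})$. By Cauchy's estimates, the right side is a contraction on the set $|\alpha|\le\rho^{N-6\ell}$, $|\beta|\le\rho^{N-2\ell}$, in the corresponding weighted norm, on a distant half-plane. The solution is a real-analytic injective immersion, and iteration extends it to an unstable curve. Its real part is the branch. Incoming arcs are treated with $F^{-1}$.

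It remains to classify the orbits that stay in $\Delta$. Around each arc take the real horn $|h|\le\rho^{3\ell}$. In an outgoing horn, $\rho^{3\ell}$ grows by at least $c\rho^{4\ell}$ per step, so an orbit remains in the horn until it leaves $\Delta$. Similarly, an incoming horn cannot be entered from the rest of $\Delta$.

If an orbit stays in an incoming horn forever, its $h$-distance from the branch tends to zero. That distance is multiplied at each step by $1+O(\rho^{N-4\ell})$, and the product of these factors has a nonzero limit. So the orbit lies on the branch.

Outside the horns $|H|\ge c|p|^{3\ell}$. An orbit starting there with $|H|=h$ makes errors $O(h^{N/3\ell})$ per step. For up to $h^{-\ell}$ steps it therefore follows its level curve, advancing by at least $ch^{\ell/2}$ each time. That curve has bounded length and is not closed. Hence the orbit leaves $\Delta$ or enters an outgoing horn. ∎

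### C. Generalized Standard Maps

**Lemma 4.** *If $f$ is a nonconstant real trigonometric polynomial of period one, then*
$$S_f(\theta,y)=(\theta+y+f(\theta),\;y+f(\theta))\tag{4}$$
*has no invariant Lipschitz graph with rational rotation number.*

*Proof.* Suppose the rotation number is $l/n$, and put $F=S_f^n-(l,0)$. The complex fixed points of $F$ correspond to the analytic set $Z\subset\mathbb C^n$ defined by
$$\theta_{j+1}-2\theta_j+\theta_{j-1}=f(\theta_j),\qquad\theta_{j+n}=\theta_j+l .$$
Since $|f(\theta)|\ge ce^{2\pi|\mathrm{Im}\,\theta|}-C$, on $Z$ we have $|\mathrm{Im}\,\theta_j|\le C\log(2+\max_k|\theta_k|)$. So the nonvanishing function $\exp(-\sum\theta_j^2)$ tends to zero at infinity in $Z$. By the maximum principle, $Z$ is discrete.

The graph therefore contains an arc of orbits running between two isolated fixed points. At either end, the limiting directions of the arc form a compact invariant set of rays in an open half-plane. Thus the multipliers are positive. Case (i) of Lemma 3 admits no converging orbits. In case (ii), the arc lies in both a stable and an unstable curve, contrary to Lemma 2. ∎

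## IV. ROTATION NUMBERS OF BOUNDARY CIRCLES

### A. Irrationality

**Theorem 2.** *For every $K\in[-\frac14,\frac34]$, every island has an irrational boundary rotation number.*

*Proof.* Otherwise some power $F$ of $T$ fixes the center $o$ and a prime end $e$. Let $X$ be the complement of $U$ in the sphere; it is connected and invariant. We follow the scheme of [6–8] and use standard facts about prime ends [21].

*Step 1: a fixed point on the boundary.* For a crosscut $\sigma$ that misses $o$, let $D(\sigma)$ be the side not containing $o$. If $\sigma$ and $F^j\sigma$ are disjoint, then $D(\sigma)$ and $F^jD(\sigma)$ are disjoint or strictly nested. Their areas are equal, so they are disjoint. This has two consequences:

- (A) No crosscut that misses $o$ has pairwise disjoint iterates.
- (B) A crosscut separating $e$ from $o$ meets each of its iterates.

By (B), every principal point of $e$, meaning a limit of shrinking crosscuts that define $e$, is fixed. The principal set is connected, so it is a single point $p_*$. There is then an arc $\gamma\subset U$ that lands at $p_*$ and defines $e$. Moreover, each small circle about $p_*$ contains a crosscut separating $e$ from $o$.

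*Step 2: its type.* Choose a continuous argument $\vartheta$ of $p-p_*$ on $U$. The function $\vartheta\circ F-\vartheta$ extends continuously to the punctured plane and to the circle of directions at $p_*$. There it is the displacement of a lift of the action of $DF(p_*)$ on rays.

Apply (B) to the circular crosscuts. For every $j$, this gives points arbitrarily near $p_*$ at which $|\vartheta\circ F^j-\vartheta|\le2\pi$. So the action on rays has rotation number zero, and the multipliers are positive.

Every small closed curve around $p_*$ meets both $U$ and $X$. This excludes case (i) of Lemma 3, so $p_*$ has branches. By (A), each branch lies entirely in $U$ or entirely in $X$.

*Step 3: $U$ contains a wedge.* Let $Q$ be a sector between adjacent branches. By Lemma 3(ii) and compactness, an orbit through a point of $Q$ near $p_*$ enters $\Delta$ close to the stable side of $Q$. It stays close to the two sides and leaves close to the unstable one. Hence, if either side lies in $U$, so do all points of $Q$ near $p_*$. Since $p_*$ is not isolated in $X$, some branch lies in $X$.

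The branches in $X$ cut a neighborhood of $p_*$ into wedges, and the end of $\gamma$ lies in one of them. We claim that this wedge lies in $U$ near $p_*$. We have just shown this if the wedge contains a branch. Suppose then that it is a single sector $Q$ with both sides in $X$.

The arcs $\gamma$ and $F\gamma$ define the same prime end, so they are joined by arcs of $U$ arbitrarily near $p_*$. A closed curve in $U$ has winding number zero about each point of $X$. Therefore no point of $X$ near $p_*$ lies between $\gamma$ and $F\gamma$. It follows that an orbit in $X$ cannot pass from the stable side of $\gamma$ to its unstable side near $p_*$. But every orbit through a point of $Q$ sufficiently near $p_*$ must do so. This proves the claim.

*Step 4: a connection.* By Step 3, the prime ends on either side of $e$ correspond to the points of the branches bounding the wedge. In particular, fixed prime ends are isolated. Take an interval between consecutive ones. Its points near the repelling end lie on an unstable branch, and those near the attracting end lie on a stable branch. Iteration carries an arc of the first branch into the second, which contradicts Lemma 2. ∎

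We record a consequence for later use. *If a periodic saddle is not in $U$, its branches are disjoint from $U$.* Indeed, by (A) a branch that meets $U$ lies in $U$, and it would then define a periodic prime end.

**Corollary 1.** *Fix $n$, $i$ and $r>0$. The element $m_i$ is bounded over all $K\in[-\frac14,\frac34]$ and all islands of period $n$ that contain the disc of radius $r$ about their center.*

*Proof.* By Lemma 1 and Theorem 2, every sequence of such rotation numbers has a subsequence with an irrational limit. The function $m_i$ is constant near each irrational. ∎

### B. Persistence of the Class-One Island

**Lemma 5.** *Let $K_*\in(-\frac14,\frac34]$ with $K_*\ne\frac5{16}$. For $K$ near $K_*$, the island $U_K$ contains a fixed disc about the origin.*

*Proof.* For $\tau\ne0,-1,-2$, substitute $u_n=\sum c_ke^{2\pi ik\omega n}$, with $c_{\pm1}=A$, in (3). This gives the twist (see also [19]):
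$$2\cos2\pi\omega-\tau=\frac{2(1+2\tau)}{(2-\tau)(1+\tau)}A^2+O(A^4).$$
The leading coefficient vanishes only at $\tau=-\frac12$. There $\omega_0$ is irrational, because $\tau$ is not an algebraic integer. Through fourth order,
$$c_0=-\tfrac45A^2-\tfrac{96}{125}A^4,\qquad c_2=\tfrac45A^2-\tfrac{896}{375}A^4,\qquad c_3=-\tfrac{64}{75}A^3 .$$
The right side is then $-2(c_0+c_2+c_2c_3/A)=\frac{192}{25}A^4+\cdots$. In both cases Moser's theorem gives invariant circles around the origin, and they persist for nearby $K$.

At $\tau=-2$, a period-two solution satisfies $2(u_0+u_1)=-u_0^2=-u_1^2$. At $\tau=0$, a period-four solution satisfies
$$u_1+u_3=-u_0^2=-u_2^2,\qquad u_0+u_2=-u_1^2=-u_3^2 .$$
In each case the only real solutions are the two fixed points. The saddle has index $-1$, so the origin has index $+1$ for $T^2$ or $T^4$, respectively. Lemma 3(i) now supplies the circles. ∎

## V. COLLAPSING ISLANDS

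We next study $K\to-\frac14$, where we set $q=1$, and $K\to\frac5{16}$ from either side, where we set $q=3$. Write $F=T^q$.

### A. Scaling

For $q=1$, put $\delta=(K+\frac14)^{1/4}$, $w=u_n+4\delta^2$ and $v=\frac12(u_{n+1}-u_{n-1})$. Then (3) is the leapfrog discretization of the flow with Hamiltonian
$$h=\tfrac12v^2-2\delta^2w^2+\tfrac13w^3 .$$
Give $\delta,w,v$ the weights $1,2,3$, so that $h$ has weight $d=6$. Set $z=-v/2w$.

For $q=3$, put $\mu=2\pi(3\omega_0-1)$. Through third order, the resonant normal form of $F$ is the time-one map of
$$\dot\zeta=i\mu\zeta+a\bar\zeta^2+ib|\zeta|^2\zeta .$$
Here $b$ is real, and $a\ne0$ because the nonlinearity $u^2$ contains the monomial $\bar\zeta^2$. A linear change makes $a=i$. A canonical change $\zeta\mapsto\zeta+\kappa\bar\zeta^2+\cdots$, with $\kappa$ real, replaces $b$ by $b-4\kappa$ and changes $a$ by $O(\mu)$. We may therefore take $\dot\zeta=i(\mu\zeta+\bar\zeta^2)$, with errors of order four in $(\zeta,\bar\zeta,\mu)$.

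With $\zeta=w+iz$, the first integral is
$$h=\tfrac12\mu(w^2+z^2)+\tfrac13w^3-wz^2-\tfrac16\mu^3 .$$
All variables have weight $1$, and $d=3$. The level $h=0$ consists of three lines, one of which is $w=\mu/2$. Set $\delta=\frac{\sqrt3}2|\mu|$. By (3),
$$|K-\tfrac5{16}|\sim\delta/4 .\tag{5}$$

The two cases share the following properties.

- $F$ differs from the time-one map of the flow by terms whose weight exceeds that of the corresponding coordinate by at least three.
- The level $h=0$ contains a loop of $q$ separatrices around the elliptic point. On one of them $\dot z=\delta^2-z^2$, so $z=\delta\tanh\delta t$.

Dividing each variable by $\delta$ raised to its weight gives *scaled coordinates*. In these, $F$ is the time-$\delta$ map of a fixed flow, up to $O(\delta^3)$. It has $q$ saddles near the corners of the loop, with multipliers $e^{\pm\lambda}$, where $\lambda=2\delta+O(\delta^3)$. The map $T$ permutes them.

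### B. Locating the Saddles

**Lemma 6.** *For small $\delta$, these saddles and their branches lie outside $U_K$. At $K=\frac5{16}$ there is no class-one island.*

*Proof.* By the consequence of Theorem 2, it suffices to treat the saddles themselves. For $q=1$, the saddle is a corner of the square containing $B$.

At $\tau=-1$, the solutions of period three are the two fixed points and the orbit $(-1,-1,1)$. The latter has trace $-2$, so it continues to a symmetric orbit $O$ for nearby $\tau$. Together with the three small saddles, these account for all eight fixed points of $T^3$.

By Theorem 2 and the Lefschetz formula on the closed disc, the indices of the fixed points of $T^3$ in $U_K$ sum to $1$. If $U_K$ contains the small saddles, then they and the origin contribute $-2$, so $U_K$ must also contain $O$. The same conclusion holds if the island exists at $\tau=-1$, where the origin has index $-2$.

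In either case $U_K$ contains the origin and a diagonal point near $(-1,-1)$. A simply connected domain that is symmetric about a line meets that line in an interval, as its Riemann map shows. Hence $(-\frac12,-\frac12)\in U_K$.

However, for $\tau=-1$ and $u_{-1}=u_0=-\frac12$, equation (3) gives $u_1=\frac34$, $u_2=-\frac{13}{16}$ and $u_3=-\frac{153}{256}$. It then gives, successively,
$$u_4\in(1.05,1.06),\quad u_5\in(-1.59,-1.55),\quad u_6\in(-2,-1.9),$$
$$u_7\in(-0.45,-0.12),\quad u_8>2,\quad u_9<-5 .$$
So this orbit leaves the square for all $\tau$ near $-1$, a contradiction. ∎

### C. Splitting of the Separatrices

We use the following theorem of Fontich and Simó [14]. For an analytic near-identity family such as the scaled $F$, the Birkhoff normal form at the saddle converges on a complex neighborhood independent of $\delta$. The normalizing coordinates tend to those of the flow. In these canonical coordinates
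$$F(\xi,\eta)=(e^{\delta\Lambda}\xi,\;e^{-\delta\Lambda}\eta),\qquad\Lambda=\Lambda(\xi\eta),\quad\delta\Lambda(0)=\lambda .$$

Let $\xi,\eta>0$ be the inside of the loop. Define the energy $E=\int_0^{\xi\eta}\Lambda$ and the phases
$$\theta^u=\frac{\log\xi}{\delta\Lambda},\qquad\theta^s=-\frac{\log\eta}{\delta\Lambda}.$$
The map $F$ increases each phase by one. Carry these coordinates to the other saddles by $T$. By iteration, extend $(\theta,E)=(\theta^u,E)$ forward along a separatrix, and extend the coordinates $(\theta^s,E^s)$ of the next saddle backward.

The scaled separatrix is regular for $|\mathrm{Im}\,t|<\pi/2$. For any $r<\pi/2$, the transition between the two charts is therefore holomorphic for $|\mathrm{Im}\,\theta|\le r/\delta$ and small $|E|$. There $\delta(\theta^s-\theta)$ and $E^s$ are bounded and have period one in $\theta$. Estimating their Fourier coefficients, and using that the Jacobian is one, gives
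$$\theta^s=\theta+b(E)/\delta+O(e^{-c/\delta}),\qquad E^s=\Theta(\theta)+\big(1+O(e^{-c/\delta})\big)E\tag{6}$$
for $|\mathrm{Im}\,\theta|\le1/\delta$, with $b$ bounded and analytic.

The transition is exact. Indeed, $q$ times its net flux is the signed area between a closed curve following the loop and the image of that curve under $F$. Hence $\oint\Theta\,d\theta^s=0$ on $E=0$. Let $\varepsilon=\max_{\mathbb R}|\Theta|$.

**Proposition 1.** *As $\delta\to0$, $\;e^{-C/\delta}\le\varepsilon\le e^{-(\pi^2-o(1))/\delta}$.*

*Proof.* The nonconstant part of $\Theta$ is $O(e^{-2\pi r/\delta})$ for each $r<\pi/2$, and $\Theta$ has a zero. This is the upper bound of [14]. For the lower bound, we show that a much smaller splitting would produce a connection at $\delta=0$.

*Step 1: coordinates near the pole.* Return to unscaled variables, and measure time from a pole of the separatrix by writing $z=\delta\coth\delta s$, $s=x+iy$. For $|x|,|y|\le3/\delta$,
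$$|z|+\delta\asymp|s|^{-1},\qquad|\delta^2-z^2|\asymp|s|^{-2}.$$
Rescale each variable by $|s|$ raised to its weight. These points of the separatrix then range over a compact set on which $(z,h)$ are local coordinates. So, for $|s|$ large and $|h|\le c|s|^{-d}$, the map $F$ takes the form
$$s'=s+1+O(|s|^{-2}+|s|^d|h|),\qquad h'=h+O(|s|^{-d-3}),\tag{7}$$
uniformly in $\delta$.

*Step 2: continuation of the manifolds.* Put $\rho(s)=|s|$ for $x\le0$ and $\rho(s)=|y|$ for $x\ge0$. For a large constant $R_0$, let
$$\mathcal D^u=\{\,|x|,|y|\le2/\delta,\ \ \rho\ge R_0,\ \ |s|\le2\rho^{15/14}\,\}.$$
Parametrize the unstable manifold by $\psi^u(s)=(s+\alpha(s),\beta(s))$, with $F\psi^u(s)=\psi^u(s+1)$.

When a map differs from a time-$\delta$ flow by $O(\delta^3)$, its parametrized unstable manifold stays within $O(\delta^2)$ of that of the flow, along horizontal half-lines on which the latter is uniformly bounded [15, Approximation Theorem]. Thus $\alpha=O(\delta)$ and $\beta=O(\delta^{d+2})$ within unit distance of the left edge of $\mathcal D^u$.

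Now sum (7) along horizontal lines. As long as $|\alpha|\le1$ and $|\beta|\le c|s|^{-d}$, we obtain
$$|\beta|\le C\rho^{-d-2},\qquad|\alpha|\le C\big(\rho^{-1}+|s|^{d+1}\rho^{-d-2}\big)\le C\rho^{-1/2},\tag{8}$$
using $d\le6$. For large $R_0$ these bounds imply the assumed ones, so (8) holds on all of $\mathcal D^u$ by induction. The stable manifold $\psi^s$ satisfies the mirror estimates.

Along any sequence $\delta\to0$, a subsequence of the $\psi^u$ converges. The domain of the limit includes a left half-plane, where by (8) it is a bounded injective immersion. It extends by iteration to an unstable curve of the map $T^q$ at $\delta=0$. In the same way, $\psi^s$ converges to a stable curve.

*Step 3: propagation of smallness.* By (8), both manifolds are graphs, $h=h^u(s)$ and $h=h^s(s)$, over the closure of
$$\mathcal D=\{\,|x|<1/\delta,\ \ 2R_0<y<\pi/2\delta,\ \ y>|s|^{14/15}\,\}.$$
Their difference $D=h^u-h^s$ is holomorphic, and $|D|\le1$. The top edge of $\mathcal D$ corresponds to a compact piece of the real separatrix, so $|D|\le C\varepsilon$ there.

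Consider the harmonic function
$$\chi(s)=\delta^{-1}\sinh\frac{\pi\delta y}2\cos\frac{\pi\delta x}2-C_1\,\mathrm{Re}\,(-is)^{14/15}.$$
Its first term is at most $Cy$ and vanishes at $|x|=1/\delta$. Also $\mathrm{Re}\,(-is)^{14/15}\ge c|s|^{14/15}$. So for large $C_1$, we have $\chi\le0$ on all of $\partial\mathcal D$ except the top edge, where $\chi\le C/\delta$. The maximum principle gives
$$\log|D|\le c\,\delta\log(C\varepsilon)\,\chi\qquad\text{on }\mathcal D .$$
For a large fixed $y_0$ and all small $\delta$, we have $\chi\ge1$ near $iy_0$. If $\delta\log\varepsilon\to-\infty$ along a sequence, then $D\to0$ near $iy_0$. The limiting stable and unstable curves would share a germ, contrary to Lemma 2. ∎

Since $\Theta$ is bounded for $|\mathrm{Im}\,\theta|\le1/\delta$, the lower bound and the three-lines theorem give
$$|\Theta(\theta)|\le\varepsilon\,e^{C|\mathrm{Im}\,\theta|}\tag{9}$$
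in that strip. Every sequence $\delta\to0$ therefore has a subsequence along which $\Theta/\varepsilon$ converges locally uniformly to a real trigonometric polynomial $f$. It satisfies $\max|f|=1$, and by exactness it has mean zero.

### D. Separatrix Map

Compose (6) with the passage of a saddle, and identify the $q$ separatrices by $T$. The result is an exact area-preserving return map $R$ on the cylinder, defined where $E^s>0$:
$$E'=\Theta(\theta)+\big(1+O(e^{-c/\delta})\big)E,\qquad\theta'=\theta-L(E')+O(e^{-c/\delta}).\tag{10}$$
Here $L=-(\Lambda^{-1}\log\xi\eta+b)/\delta$. As $E\to0$, uniformly in $\delta$,
$$L(E)\sim\lambda^{-1}\log(1/E),\qquad dL/dE\sim-1/(\lambda E).$$
In particular, $R$ is a twist map. On an invariant graph, the mean number $\nu$ of iterates of $F$ per separatrix is minus the rotation number of the lift (10).

Choose $E_0\to0$ with $L(E_0)\in\mathbb Z$, and set
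$$E=E_0(1+\lambda y),\qquad k=\frac{\varepsilon}{\lambda E_0}.\tag{11}$$
If $k\to k_*<\infty$ and $\Theta/\varepsilon\to f$, then $R$ converges on complex compact sets to the map $S_{k_*f}$ of (4), up to the integer shift $L(E_0)$.

**Proposition 2.** *For small $\delta$, $\partial U_K$ is a Jordan curve that corresponds to an invariant graph of $R$. On this graph*
$$\nu\sim\frac{\log(1/\varepsilon)}{2\delta},\tag{12}$$
*and every limit point of $\nu \bmod 1$ as $\delta\to0$ is irrational.*

*Proof.* *Step 1: an inner circle.* An invariant graph of $R$ corresponds to a $T$-invariant Jordan curve just inside the loop. The interior of that curve lies in $U_K$. If $E_0\asymp\varepsilon/\lambda^2$, then $k\to0$, and Moser's theorem gives such a graph.

Among the points of the cylinder that represent points of $U_K$, let $V$ be the component containing the region above this graph. By Lemma 6, $V$ avoids the unstable manifold $E=0$, the stable manifold $E^s=0$, and their iterates. It is invariant under $R$.

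*Step 2: an outer barrier.* The limits $f$ have mean zero and $\max|f|=1$. So, for some $c$, the function $\Theta$ takes values above $4c\varepsilon$ and below $-4c\varepsilon$.

The band $c\varepsilon\le E\le2c\varepsilon$ is thus crossed by an arc of the stable manifold, along which $\theta$ changes by at most $1$. It is also crossed by an arc of $R(\{E=0\})$, along which $\theta$ changes by about $\lambda^{-1}\log2$. For two disjoint arcs crossing a band, these changes differ by less than $1$. No crossing arc can avoid both, so $V\subset\{E>c\varepsilon\}$. By invariance, $E^s>c\varepsilon$ on $V$ as well.

We may now extend $R$ to a twist map of the whole cylinder, altering it only away from $\overline V$ and above the inner circle. Apply Birkhoff's theorem to $V$ with its holes filled. Its frontier is an invariant Lipschitz graph $\Gamma\subset\partial V$. The corresponding Jordan curve is disjoint from $U_K$, and its interior lies in $U_K$. It is therefore $\partial U_K$.

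*Step 3: the effective parameter.* Since $R$ preserves the cyclic order on $\Gamma$, the oscillation of $\theta'-\theta$ there is less than $1$. By (10), the oscillation of $L(E)$ on $\Gamma$ is at most $2$. We can thus choose $E_0$ in (11) so that $\Gamma\subset\{|y|\le C\}$.

On $\Gamma$ we have $y'-y=k\Theta/\varepsilon+o(1)$, so $k$ is bounded above. If $k\to0$ along a sequence, Moser's theorem would give an invariant graph below $\Gamma$. This would bound an invariant domain larger than $U_K$, which is impossible. Hence $k\asymp1$, that is, $E_0\asymp\varepsilon/\lambda$. Since $\nu=L(E_0)+O(1)$ and $\varepsilon$ is exponentially small, (12) follows.

*Step 4: the limit.* The graphs $\Gamma$ are uniformly Lipschitz in $(\theta,y)$. Along a subsequence they converge to an invariant graph of $S_{k_*f}$ with $k_*>0$. Then $L(E_0)-\nu$ converges to the rotation number of that graph, which is irrational by Lemma 4. ∎

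## VI. DISTRIBUTION OF THE ELEMENTS

*Proof of Theorem 1.* Part (a) follows from Theorem 2 and Lemmas 5 and 6.

By Lemma 5 and Corollary 1, each $m_i$ is bounded outside any neighborhood of $\{-\frac14,\frac5{16}\}$. It remains to express $\omega$ in terms of $\nu$ near these two values.

For $q=1$ we have $\omega=1/\nu$. For $q=3$, let $\sigma$ be the sign of $K-\frac5{16}$. The map $T$ advances by one side of the triangle, while $F=T^3$ drifts around the triangle in the direction $\sigma$. One return consists on average of $\nu$ iterates of $F$, followed by $T^{-\sigma}$. Hence $\nu(3\omega-1)=\sigma\omega$, or $\omega=1/(3-\sigma/\nu)$. The three cases are:

| Limit | Rotation number | Large element |
|---|---|---|
| $K\downarrow-\frac14$ | $[0;\nu]$ | $m_1=\lfloor\nu\rfloor$ |
| $K\uparrow\frac5{16}$ | $[0;3,\nu]$ | $m_2=\lfloor\nu\rfloor$ |
| $K\downarrow\frac5{16}$ | $[0;2,1,\nu-1]$ | $m_3=\lfloor\nu\rfloor-1$ |

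In each row the later elements are those of $\nu\bmod1$. All limit points of this quantity are irrational, so each later element stays bounded. This proves (c). It also shows that each of $m_1,m_2,m_3$ is unbounded only in the limit shown in its row.

Propositions 1 and 2 give
$$\big(\tfrac12\pi^2-o(1)\big)\delta^{-2}\le\nu\le C\delta^{-2}.$$
The parameter interval has length one, and $|K-\frac5{16}|\sim\delta/4$ by (5). The bounds in (b) for $i=2,3$ follow.

For $q=1$ we have $K+\frac14=\delta^4$, so the same inequality gives $P(m_1>M)\asymp M^{-2}$. To find the constant, we use the result of [15,16] that the homoclinic invariant of the Hénon map is asymptotic to $e^{-2\pi^2/\lambda}$ times a nonzero constant and a power of $\delta$. Up to a power of $\delta$, this invariant is the derivative of $\Theta$ at a zero, which is $O(\varepsilon)$ by (9). With Proposition 1, this gives $\log(1/\varepsilon)\sim\pi^2/\delta$. Therefore
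$$m_1\sim\frac{\pi^2}{2\sqrt{K+\frac14}},\qquad P(m_1>M)\sim\frac{\pi^4}{4M^2}.\qquad∎$$

The same argument applies when $K$ is uniform on any subinterval and any finite set of indices is pooled. The tail is then of order $M^{-1/2}$, of order $M^{-2}$, or eventually zero. It never has the form (2).

## VII. SUMMARY

We have determined the tail of each continued fraction element of the class-one boundary rotation number of the Hénon map. The first three elements are unbounded. Their power laws come from the exponentially thin chaotic layers at the two parameter values where the island collapses. Each later element takes only finitely many values. Every element of a higher-class island is likewise bounded, as long as the period is fixed and the island contains a disc of fixed radius about its center.

In particular, if the inner elements beyond the fourth have a common distribution, as pooling them in [5] presumes, then that distribution has finite support.

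The bounds $M_i$ come from compactness and are not explicit. They exclude the extrapolation (2), but not any finite table of observed values. We have not shown that they are uniform in $i$, so the conjecture of [4] for the deep elements remains open. The flux distributions of [5] are not treated here.
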